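\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\bc}{{\bar c}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\hi}[1]{\lceil #1\rceil}
\newcommand{\LL}{{\cal L}}
\newcommand{\FF}{{\cal F}}
\newcommand{\XX}{{\cal X}}
\newcommand{\NN}{{\cal N}}

\begin{document}
\title{\bf A Second Slavnov Term Removing the Infrared Divergences of a Noncommutative Gauge Theory to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the vector supersymmetry of Slavnov's noncommutative U(1) theory from noncommutativity matrices of rank two to invertible ones, by means of a second $BF$-type term. With one higher covariant derivative term, this gives a local, purely bosonic and nontopological gauge theory on four-dimensional Euclidean Moyal space. Its vacuum polarization still has a quadratic infrared pole. We prove that, after a single one-loop renormalization, all Green functions of the gauge field are nevertheless ultraviolet and infrared convergent to all orders. We also show that the rank two model has a nonlocal ultraviolet divergence at one loop.
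\end{abstract}

\section{Introduction}

Noncommuting coordinates, proposed long ago by Snyder~\cite{Snyder}, are easiest to handle when $[x^\mu,x^\nu]=\ri\theta^{\mu\nu}$ is constant. Fields are then multiplied with the Moyal product, which is understood throughout this paper. For plane waves,
\begin{equation}
[e^{\ri kx},e^{\ri px}]=-2\ri\sin\frac{k\times p}{2}\;e^{\ri(k+p)x}\,,\qquad
k\times p=k_\mu\tilde p^\mu\,,\quad \tilde p^\mu=\theta^{\mu\nu}p_\nu\,.
\label{moyal}
\end{equation}
We work in Euclidean $\mathbb R^4$, and call an action local if it is the integral of a Moyal polynomial in the fields and their derivatives. A U(1) gauge field has covariant derivative and curvature
\[
D_\mu=\pa_\mu-\ri g[A_\mu,\,\cdot\,]\,,\qquad
F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu-\ri g[A_\mu,A_\nu]\,.
\]
With the Maxwell action, the ultraviolet (UV) region of the nonplanar graphs produces the infrared (IR) pole~\cite{mixing}
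\begin{equation}
\Pi_{\rm IR}^{\mu\nu}(p)=-\frac{2g^2}{\pi^2}\,\frac{\tilde p^\mu\tilde p^\nu}{(\tilde p^2)^2}\,,
\label{pole}
\end{equation}
whose insertions make higher order graphs diverge. For scalar fields the analogous problem has been solved to all orders~\cite{scalar}. The attempts to do the same for gauge fields are reviewed in~\cite{reviews}.

Slavnov~\cite{Slavnov} proposed to impose $\theta^{\mu\nu}F_{\mu\nu}=0$ with a Lagrange multiplier $\lambda$, so that the photon propagator annihilates (\ref{pole}). The pole can still enter a graph through the mixed $A\lambda$-propagators~\cite{Slavnov,BHS}. Blaschke, Gieres, Piguet and Schweda~\cite{BGPS} found that in an axial gauge the model has a vector supersymmetry (VSUSY), of the kind known from topological theories~\cite{Delduc}, which eliminates these graphs. A variant with a three-dimensional $BF$ term was given in~\cite{BH}.

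In four dimensions, these results concern a matrix $\theta$ of rank two. They identify the tensor structure of the poles, but do not estimate the multiloop integrals. Slavnov assumes explicitly that renormalization brings no new problem, and the UV sector is also left open in~\cite{BH}. In Section~\ref{twoder} we shall see that there is such a problem.

It is therefore natural to ask whether the mechanism exists for invertible $\theta$, and whether it can yield a nontopological gauge theory without Poincar\'e supersymmetry whose convergence is actually proved to all orders. We answer both questions affirmatively. The precise statement opens Section~\ref{cancel}.

\section{The U(1) theory with two Slavnov terms}

A linear change of coordinates brings any invertible $\theta^{\mu\nu}$ to the form $\theta^{12}=-\theta^{34}=\theta>0$, the other independent entries being zero. We use the Euclidean metric of these coordinates, so that $|\tilde p|=\theta|p|$. Complex components, labelled by $a,b\in\{z,w\}$, are defined by
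\[
k_z=\frac{k_1-\ri k_3}{\sqrt2}\,,\qquad k_w=\frac{k_2-\ri k_4}{\sqrt2}\,,
\]
with the opposite sign of $\ri$ for $k_{\bar z},k_{\bar w}$. We set $\varepsilon_{zw}=1$ and $\bar k\cdot X=k_{\bar a}X_a$. Then
\[
k^2=2\,\bar k\cdot k\,,\qquad k\times p=\theta\,\varepsilon_{ab}k_ap_b+{\rm c.c.}
\]
The anti-self-dual part of the curvature consists of
\[
F_{zw}=\tfrac12(F_{12}-F_{34})-\tfrac\ri2(F_{14}-F_{23})\,,\qquad F_{\bar z\bar w}\,,\qquad
\xi=F_{13}+F_{24}=\ri F_{\bar aa}\,.
\]
Up to a topological term, the Maxwell action is $\int(\frac12\xi^2+2F_{zw}F_{\bar z\bar w})$.

Slavnov's constraint is ${\rm Re}\,F_{zw}=0$. For invertible $\theta$ it is not stable by itself. Indeed, his propagator $\Delta_{\mu\nu}=(\delta_{\mu\nu}-\tilde k_\mu\tilde k_\nu/\tilde k^2)/k^2$ gives ${\rm tr}(\theta\Delta\theta\Delta)=-2\theta^2/k^4$, so the one-loop $\lambda\lambda$-vertex requires a counterterm $\lambda^2$. We therefore constrain the imaginary part too, and consider
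\begin{equation}
S_{\rm inv}=\int d^4x\,\Big(\frac12\eta^2+\lambda F_{\bar z\bar w}+\bar\lambda F_{zw}\Big)\,,\qquad
\eta=\xi-\frac1{M^2}D_\mu D_\mu\xi\,.
\label{action}
\end{equation}
The multipliers transform in the adjoint representation, and factors of $\ri$ are absorbed in them. For $M=\infty$ this is the Maxwell action with two Slavnov terms, after a shift of the multipliers. The term in $1/M^2$ has the form used in higher covariant derivative regularization~\cite{HCD}, but here $M$ is a fixed parameter of the theory. In commutative space, the constraints $F_{zw}=F_{\bar z\bar w}=0$ are familiar from K\"ahler--Chern--Simons theory and holomorphic Yang--Mills theory~\cite{Kahler}.

\section{Gauge fixing, BRST symmetry and vector supersymmetry}

We replace the axial gauge of~\cite{BGPS} by $\pa_aA_{\bar a}=0$, a complex version of the Landau gauge:
\begin{equation}
S=S_{\rm inv}+S_{\rm gf}\,,\qquad
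S_{\rm gf}=\int d^4x\,\big(B\,\pa_aA_{\bar a}-\bc\,\pa_aD_{\bar a}c\big)\,.
\end{equation}
The BRST transformations are the usual ones:
\[
sA_\mu=D_\mu c\,,\quad s\lambda=-\ri g[\lambda,c]\,,\quad s\bar\lambda=-\ri g[\bar\lambda,c]\,,\quad
sc=\ri g\,cc\,,\quad s\bc=B\,,\quad sB=0\,.
\]
The term $\lambda F_{\bar z\bar w}$ and $S_{\rm gf}$ form a gauge-fixed holomorphic $BF$ model, a theory known to be related to twisted supersymmetry~\cite{BT}. This suggests the odd transformations
\begin{equation}
\delta_{\bar b}\,c=A_{\bar b}\,,\qquad \delta_{\bar b}B=\pa_{\bar b}\bc\,,\qquad
\delta_{\bar b}\lambda=\varepsilon_{ab}\,\pa_a\bc\,,\qquad
\delta_{\bar b}A_\mu=\delta_{\bar b}\bar\lambda=\delta_{\bar b}\bc=0\,.
\label{vsusy}
\end{equation}
They are a symmetry of the complete action. One finds
\[
\delta_{\bar b}S_{\rm gf}=\int d^4x\;\bc\,\pa_a\big(D_{\bar a}A_{\bar b}-\pa_{\bar b}A_{\bar a}\big)
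=-\int d^4x\;\varepsilon_{ab}\,\pa_a\bc\;F_{\bar z\bar w}\,,
\]
and this cancels the variation of $\lambda F_{\bar z\bar w}$.

\section{Ward identities and reduced Feynman rules}

As usual, constant modes are omitted, so that a graph containing a line of identically vanishing momentum is zero. This is consistent with all field equations, because by (\ref{moyal}) a commutator never produces a constant mode.

Since (\ref{vsusy}) is linear, it leaves the free action invariant. The Ward identity $\langle\delta_{\bar b}(c\,\Phi)\rangle=0$ gives, for the propagators,
\begin{equation}
\langle A_{\bar b}\,A_\mu\rangle=\langle A_{\bar b}\,\bar\lambda\rangle=0\,.
\end{equation}
Consider a graph contributing to a Green function of $A_\mu$. No vertex contains $B$, so every $A_{\bar a}$, external or not, must be contracted with a $\lambda$ belonging to a vertex. The only such vertex, $\lambda[A_{\bar z},A_{\bar w}]$, supplies one $\lambda$ and two more $A_{\bar a}$. Hence the graph contains no $A_{\bar a}$, and consequently no $\lambda$ and no ghost. To all orders we may set $A_{\bar a}=0$ and use
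\begin{equation}
S_{\rm red}=\int d^4x\,\Big(\frac12\eta^2+\bar\lambda F_{zw}\Big)\,,\qquad
\xi=\ri\pa_{\bar a}A_a\,,\qquad \eta=\xi-\frac2{M^2}\,\pa_{\bar a}D_a\xi\,.
\label{red}
\end{equation}
The last formula uses $[D_{\bar a},D_a]\xi=-g[\xi,\xi]=0$. In contrast with~\cite{BGPS}, a multiplier vertex survives, and we shall have to control it.

From now on we use units with $M=1$. Put $\omega=\pa_zA_w-\pa_wA_z$ and $G=(1-\pa^2)^{-1}$. The constraint and the definition of $\eta$ read
\begin{equation}
\omega=\ri g[A_z,A_w]\,,\qquad \xi=G\eta-2\ri g\,G\,\pa_{\bar a}[A_a,\xi]\,.
\label{eqs}
\end{equation}
For a plane wave of momentum $P$ one has $|\xi|^2+|\omega|^2=\frac12P^2|A|^2$, so $\xi$ and $\omega$ determine $A$. Thus (\ref{eqs}) is equivalent to
\begin{equation}
A=L\eta+\NN(A,A)\,,\qquad (L\eta)_a(k)=-\frac{2k_a\,\eta(k)}{k^2(1+k^2)}\,.
\label{fixed}
\end{equation}
For plane waves with polarizations $X,Y$ and momenta $P_1,P_2$, with $P=P_1+P_2$, the symmetric bilinear map $\NN$ is
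\begin{equation}
\NN(X,Y)_a=-\frac{2\ri g}{P^2}\,\sin\frac{P_1\times P_2}{2}\;(\bar P\cdot X)
\Big(Y_a+\frac{2P_a\,\bar P_2\cdot Y}{1+P^2}\Big)+(X,P_1\leftrightarrow Y,P_2)\,.
\label{vertex}
\end{equation}

Iteration of (\ref{fixed}) gives $A[\eta]$ as a sum of \emph{trees}, whose \emph{leaves} are the fields $\eta$. We take $\eta$ as integration variable, as in a Nicolai map~\cite{Nicolai}, although no fermions are present to cancel the Jacobian:
\begin{equation}
\langle{\cal O}(A)\rangle=
\frac{\big\langle{\cal O}(A[\eta])\,e^{-\Gamma[A[\eta]]}\big\rangle_\eta}{\big\langle e^{-\Gamma[A[\eta]]}\big\rangle_\eta}\,,\qquad
\Gamma[A]={\rm Tr}\log\big(1-2\NN(A,\cdot)\big)\,.
\label{map}
\end{equation}
Here $\eta$ is Gaussian, with propagator $1$. The terms $\Gamma_m$ of order $m$ in $A$ are one-loop graphs, which we call \emph{wheels}.

Formula (\ref{map}) only regroups the Feynman graphs of (\ref{red}). To see this, replace $\frac12\eta^2$ by $\frac12b^2+\ri b\eta$, with an auxiliary field $b$. Every vertex then has exactly one leg $b$ or $\bar\lambda$, which can only be contracted with an $A$. Following these lines, one arrives either at an external point or on a wheel. The remaining lines are $AA$-propagators, and they pair the leaves.

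The theory is not topological. For instance, the free correlation function of $F_{\bar zw}$ is proportional to $(k_{\bar z}k_w)^2/[k^4(1+k^2)^2]$, which is of long range. Nor do the higher derivatives remove the pole. We shall find in Section~\ref{twoder} that $\Gamma_2$ contains (\ref{pole}) with twice the usual coefficient.

\section{Cancellation of the IR singularities}\label{cancel}

We regularize each wheel by a smooth radial cutoff $\Lambda$ on the momentum of one of its lines. No other UV or IR regulator is used. Our main result is the following.

\begin{quote}\em
Let $0<M<\infty$. There is a number $z_1$ such that, with the gauge invariant counterterm $z_1g^2\log(\Lambda/M)\int\xi^2$, every Green function $\langle A_{\mu_1}(x_1)\cdots A_{\mu_E}(x_E)\rangle$ of the theory (\ref{action}) has a limit as $\Lambda\to\infty$, at every order in $g$, as a tempered distribution. Once the wheels are evaluated and the trees are summed, all remaining momentum integrals converge absolutely.
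\end{quote}

We estimate in turn the trees, the wheels, the vertices built from both, and the complete graphs. The constants $C$ may depend on $\theta M^2$, $g$ and the order, but not on the momenta or on $\Lambda$. We write
\[
\lo k=\min(1,|k|)\,,\qquad \hi k=\max(1,|k|)\,,
\]
and $\|X\|=|P|\,|X|$ for a plane wave of momentum $P$. For momenta $k_1,\dots,k_n$, let $\kappa$ be the least value of $\lo P$ among their nonzero partial sums $P$, and let
\[
K=\max_i|k_i|\,,\qquad u=\prod_i\hi{k_i}^{-2}\,,\qquad \LL=\log\big(2\hi K/\kappa\big)\,.
\]

Let $P_{\max}$ and $P_{\min}$ be the largest and the smallest of $|P_1|,|P_2|,|P|$ in (\ref{vertex}). The product of any two of these three numbers is at least $\frac12P_{\max}P_{\min}$. Moreover $P_1\times P_2=P_1\times P=P\times P_2$, so the sine is bounded by $\frac\theta2P_{\max}P_{\min}$. Hence
\begin{equation}
\|\NN(X,Y)\|\le C\,\min\Big(1,\frac1{P_{\max}P_{\min}}\Big)\,\|X\|\,\|Y\|\,.
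\label{basic}
\end{equation}

\subsection{Trees}

Take $\eta=\sum_it_ie^{\ri k_ix}$, and let $A^{(n)}$ be the coefficient of $t_1\cdots t_n$ in $A[\eta]$. It is the sum of all trees with these $n$ leaves, and has momentum $P=\sum k_i$. By induction, (\ref{basic}) gives
\begin{equation}
\|A^{(n)}\|\le Cu\,,\qquad\quad \|A^{(n)}\|\le\frac{Cu}{\kappa\hi K}\quad(n\ge2)\,.
\label{tree1}
\end{equation}
For the second bound, use $P_{\max}P_{\min}\ge K\kappa$ at the vertex where the leaf of largest momentum enters.

The pole (\ref{pole}) couples to $\tilde P^\mu A_\mu=\ri\theta\omega$. For a single tree, the last commutator gives one power of $P$ in $\omega$. We now show that the sum of the trees has two. The reason is that a solution of $F_{zw}=0$ is a complex pure gauge~\cite{Yang}.

Choose $j$ with $|k_j|=K$, and define $\chi$ order by order in $g$ by $\ri\pa_{\bar a}D_a\chi=\pa\xi/\pa t_j$, that is,
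\begin{equation}
\frac\ri2\,\pa^2\chi=\frac{\pa\xi}{\pa t_j}-g\,\pa_{\bar a}[A_a,\chi]\,.
\label{chi}
\end{equation}
Since $F_{zw}=0$, the difference $Z_a=\pa A_a/\pa t_j-D_a\chi$ obeys $\pa_{\bar a}Z_a=0$ and $D_zZ_w-D_wZ_z=0$. Its term of lowest order in $g$ would have vanishing $\xi$ and $\omega$, so $Z=0$. Therefore
\begin{equation}
\frac{\pa\omega}{\pa t_j}=-\ri g\,\varepsilon_{ab}\,\pa_a[A_b,\chi]\,.
\label{omega}
\end{equation}
By (\ref{moyal}), the derivative of a commutator of total momentum $P$ satisfies
\[
|\pa[X,Y]|\le C\,P^2\,\|X\|\,|Y|\,.
\]
We apply this three times, together with (\ref{tree1}). The second equation in (\ref{eqs}) gives $|\xi^{(n)}|\le CP^2u$ for $n\ge2$. Equation (\ref{chi}) then shows by induction that the multilinear coefficients of $\chi$ are bounded by $Cu/\lo K^2$, starting from $Cu/K^2$ for the leaf $j$ alone. Finally, (\ref{omega}) gives $|\omega^{(n)}|\le CP^2u/\lo K^2$. Using (\ref{tree1}) when $|P|>1$, we obtain
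\begin{equation}
\|A^{(n)}\|\le C\,u\,\frac{\lo P^2}{\lo K^2}\,,
\label{tree2}
\end{equation}
which is trivially true for $n=1$. This is an all-order counterpart of Slavnov's observation~\cite{Slavnov} that, in his model, the $\lambda\lambda$-vertex vanishes like $p^4$ up to logarithms.

\subsection{Wheels}

Consider a wheel with $m\ge2$ legs, of nonzero momenta $p_i$ and polarizations $X_i$. Put $\XX=\prod|X_i|$ and $\FF=\prod\|X_i\|$. Call a leg \emph{longitudinal} if $X_{ia}\propto p_{ia}$, which is the case for a single leaf.

We may \emph{mark} no leg, or one longitudinal leg of momentum $q$, or two longitudinal legs of momenta $q$ and $-q$, provided that some leg stays unmarked. Let $p_+$ be the largest $|p_i|$, and $p_-$ the smallest $|p_i|$ among the unmarked legs. We shall prove
\begin{align}
|\Gamma_m|&\le C\LL\FF\,\lo{p_+}^{-2}\lo{p_-}^{-2} &&\text{for every marking,}\label{wa}\\
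|\Gamma_m|&\le C\LL\FF\,\kappa^{-4}\hi{p_+}^{-1} &&\text{for } m\ge3,\label{wb}\\
|\Gamma_2|&\le C\LL\FF &&\text{if a leg is longitudinal,}\label{wc}\\
|\Gamma_3|&\le C\LL\FF\,\lo{p_+}^{-2} &&\text{if all legs are longitudinal.}\label{wd}
\end{align}
The counterterm is included in $\Gamma_2$.

For a given order of the legs, the wheel is
\[
\int d^4k\;\Phi(k)\,r(k)\,,\qquad \Phi=\prod_i\sin\frac{\ell_i\times p_i}{2}\,,\qquad \ell_i=k+p_1+\dots+p_{i-1}\,,
\]
where $r$ is rational and independent of $\theta$. Let $\pi_1\ge\pi_2\ge\dots$ be the $|p_i|$ in decreasing order. By momentum conservation, $\pi_2$ is comparable with $\pi_1=p_+$. Let $R$ be a large fixed multiple of $\hi{p_+}$. We split the integral, smoothly and radially, into parts with $|k|\le2R$ and $|k|\ge R$.

\paragraph{Small loop momenta.}
By (\ref{basic}), the integrand is bounded by
\begin{equation}
C\FF\prod_i\min\Big(1,\frac1{|p_i|\rho_i}\Big)\,,\qquad \rho_i=\min(|\ell_i|,|\ell_{i+1}|)\,.
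\label{integrand}
\end{equation}
For $p_+\le1$ the integral over $|k|\le2R$ is thus at most $C\FF$. For $p_+>1$ we take the second entry of the minimum for the two largest legs. Since $\int\rho_i^{-2}\le CR^2$, we find $C\FF$ again. If $m\ge3$, we may do so for a third leg as well, and $\int\rho_i^{-3}\le CR$ gives $C\FF/(\kappa R)$. This part therefore obeys (\ref{wa})--(\ref{wd}).

\paragraph{Rules for large loop momenta.}
For $|k|\ge R$ we expand the denominators of $r$. By (\ref{vertex}), each term is a power of $k^2$ times a product of factors $\bar v\cdot v'$, with $v\in\{k,p_i\}$ and $v'\in\{k,p_i,X_i\}$. The terms of degree at most $-m-j$ in $k$ add up to $O(R^j|k|^{-m-j}\XX)$. Those containing at least $j$ external momenta add up to $O(p_+^j|k|^{-m-j}\XX)$. Each $k$-derivative gains a further factor $1/|k|$. We need three rules.

(i) If the phase is independent of $k$, the terms with fewer than $m$ factors $\bar p_i$ integrate to zero. Indeed, under $k_a\to e^{\ri\alpha}k_a$ they are multiplied by a negative power of $e^{\ri\alpha}$.

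(ii) Suppose that the phase depends only on $k\times q$, and that $\tau$ of the $X_i$ are proportional to $q$. Then the terms with fewer than $\tau$ factors $\bar p_i$ integrate to zero. To see this, multiply only the component of $k\in\mathbb C^2$ along $q$ by $e^{\ri\alpha}$. This preserves $k^2$ and $k\times q$. The factor $\bar k\cdot q$ acquires $e^{-\ri\alpha}$, while a positive power can only come from a factor $\bar p_i\cdot k$. The terms in question thus contain only negative powers of $e^{\ri\alpha}$.

(iii) Let $\sigma(k)$ be supported in $|k|\ge1$, with $|\pa^\beta\sigma|\le C_\beta|k|^{-d-|\beta|}$. For $y\ne0$,
\[
\Big|\int d^4k\,e^{\ri ky}\sigma(k)\Big|\le
\begin{cases}C|y|^{d-4}&(d<4)\,,\\ C\log(2+1/|y|)&(d=4)\,.\end{cases}
\]
This follows by splitting the integral at $|k|=1/|y|$ and integrating by parts in the outer region. The argument is uniform in the cutoff, and shows that the limit $\Lambda\to\infty$ exists.

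\paragraph{Large loop momenta, no marks.}
For $m\ge5$ we use (\ref{integrand}), where now $\rho_i\sim|k|$. The four largest legs give $1/(\pi_1\pi_2\pi_3\pi_4k^4)$, and a fifth leg cuts off the logarithm at $|k|\sim1/\kappa$.

For $m\le4$ we expand $\Phi$ in exponentials $e^{\ri ky}$, where $y$ is a partial sum of the $\tilde p_i$. If $y\neq0$ we apply (iii) with $d=m$. If $y=0$, rule (i) leaves $O(p_+^m|k|^{-2m}\XX)$, which is integrable for $m=3,4$. For $m=2$ it leaves a logarithmic divergence, equal to a constant times $(\bar p_1\cdot X_1)(\bar p_2\cdot X_2)\log(\Lambda/R)$. This is the kernel of $\int\xi^2$, and it fixes $z_1$. \emph{It is the only divergence.}

The resulting bounds are
\[
C\FF\Big(\frac1{\pi_1^4}+\LL\Big)\,,\qquad
\frac{C\FF}{\pi_1^2}\Big(\frac1{\pi_3^2}+\frac R{\pi_3}\Big)\,,\qquad
\frac{C\LL\FF}{\pi_1^2\pi_4^2}\,,
\]
for $m=2$, $m=3$ and $m\ge4$, respectively. They prove (\ref{wb}), and (\ref{wa}) without marks. They also prove (\ref{wa}) if $|q|\ge p_-/8$, or if at least four legs are unmarked.

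\paragraph{Large loop momenta, with marks.}
There remains the case of $\tau\in\{1,2\}$ marked legs with $|q|<p_-/8$, and $m'=m-\tau\le3$ unmarked legs. Momentum conservation excludes $m'=1$. The product of the unmarked $|p_i|$ is comparable with $p_+^2p_-^{m'-2}$, so that
\begin{equation}
|q|^\tau\XX\le C\FF\,p_+^{-2}\,p_-^{2-m'}\,.
\label{convert}
\end{equation}
We expand only the sines of the unmarked legs in exponentials, and distinguish two kinds of terms.

In the first kind, the exponents do not all have the same sign. As $m'\le3$, one leg has a sign different from all the others. For each marked leg we write $\sin x=x\int_0^1\cos(tx)\,dt$. This supplies a factor $O(|q||k|)$, and shifts $y$ by at most $\theta|q|/2$. Hence $|y|\ge\theta p_-/2$, and (iii) with $d=m'$ gives
\begin{equation}
C|q|^\tau\XX\,p_-^{m'-4}\le C\FF\,p_+^{-2}p_-^{-2}\,.
\label{first}
\end{equation}

In the second kind, all signs agree. The phase then depends only on $k\times q$, and is bounded by $C\min(1,|k||q|)^\tau$. Rule (ii) leaves $O(R^\tau|k|^{-m-\tau}\XX)$ in $r$. For $m\ge4$ the integral is therefore at most
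\begin{equation}
C\LL\,R^{4-m'}|q|^\tau\XX\le C\LL\FF\,\lo{p_+}^{-2}\lo{p_-}^{2-m'}\,,
\label{second}
\end{equation}
by (\ref{convert}). For $m=3$, where $\tau=1$, the terms of degree at most $-5$ obey (\ref{second}) in the same way. The term of degree $-4$ is even in $k$ and has size $R\XX$. The total phase of the second kind is proportional to $\sin(k\times q+\phi)+\sin\phi'$. Here $\phi$ and $\phi'$ are multiples of $p\times q$, with $p$ an unmarked momentum, and so are $O(R|q|)$. The even part of this phase is $\sin\phi\,\cos(k\times q)+\sin\phi'$, and rules (iii) and (i) give (\ref{second}) once more. This completes the proof of (\ref{wa}).

\paragraph{The bounds (\ref{wc}) and (\ref{wd}).}
For $m=2$ the phase is $-\sin^2(k\times p_1/2)$. If a leg is longitudinal, the terms of $r$ without external momenta vanish by (ii). Those linear in $p_1$ are odd in $k$. The rest is $O(p_+^2|k|^{-4}\XX)$, and gives (\ref{wc}) after subtraction of the counterterm.

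For (\ref{wd}), mark the smallest leg, so that $p_-\ge p_+/2$. If $p_+\ge1$, the bound is contained in (\ref{wa}). Let $p_+<1$. Every exponential in $\Phi$ has $y=0$ or $y=\pm\tilde p_i$. Since all legs are longitudinal, (ii) removes the terms without external momenta, leaving $O(p_+|k|^{-4}\XX)$. If $|q|\ge p_-/8$, rules (i) and (iii) give $C\LL p_+\XX\le C\LL\FF/p_+^2$. Otherwise (\ref{first}) improves by a factor $p_+p_-$, while (\ref{second}) already has the required form.

\subsection{Effective vertices}

Let $V_n(k_1,\dots,k_n)$ be the kernel of $\Gamma[A[\eta]]$ with $n\ge2$ leaves. It is a finite sum of wheels whose legs are tree sums $A^{(n_i)}$, with largest leaf momenta $K_i$.

For $n\ge4$, let $J$ consist of a leaf of smallest momentum and, if there is one, of a leaf of exactly opposite momentum. Let $K'$ be the smallest $|k_i|$ outside $J$. We claim that
\begin{equation}
|V_n|\le C\LL\,u\,W_n\,,\qquad W_2=1\,,\quad W_3=\frac1{\lo K^2}\,,\quad
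W_{n\ge4}=\frac1{\lo K^2\lo{K'}^2}\,.
\label{eff}
\end{equation}
No negative power of a sum of momenta occurs here: the poles have cancelled.

For $n=2,3$ the claim follows from (\ref{wc}), (\ref{wd}) and (\ref{tree1}). For $n\ge4$, mark the members of $J$ that are attached directly to the wheel. Every unmarked leg contains a leaf outside $J$, since its momentum is nonzero. Thus $K_i\ge K'$ for all unmarked legs, and $K_i=K$ for one of them. If only one leg is unmarked, then $m=2$ and (\ref{wc}) applies. Otherwise choose two unmarked legs $i\neq i'$ with $|p_{i'}|=p_-$ and $K\in\{K_i,K_{i'}\}$. The factors $\lo{p_i}^2\lo{p_{i'}}^2$ supplied by (\ref{tree2}) cancel the denominator of (\ref{wa}), and (\ref{eff}) follows.

For the UV region we also need
\begin{equation}
|V_n|\le C\LL\,u\,\kappa^{-5}\hi K^{-1}\qquad(n\ge3)\,.
\label{effUV}
\end{equation}
If the largest leaf belongs to a tree with several leaves, use (\ref{tree1}) and (\ref{wa}). If it is attached directly and $m\ge3$, use (\ref{wb}). If it is attached directly and $m=2$, the other tree has several leaves, one of momentum at least $K/n$, and (\ref{tree1}) applies to it.

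The tree sums attached to the external points obey, by (\ref{tree2}) and (\ref{tree1}),
\begin{equation}
|A^{(n)}|\le Cu\,\lo K^{-1}\,,\qquad\quad |A^{(n)}|\le Cu\,\kappa^{-2}\hi K^{-1}\quad(n\ge2)\,.
\label{ext}
\end{equation}

\subsection{Graphs of arbitrary order}

Smear the external points with Schwartz functions, and regard all the external trees as a single vertex $v_0$. Its weight $W_{v_0}$ is the product of their factors $\lo K^{-1}$. At a given order, (\ref{map}) is a finite sum of connected graphs made of $v_0$, vertices $V_n$, and lines $l$ with propagator $1$.

Let $k_*$ be the largest line momentum. Follow its line through vertices $V_2$ until it reaches another vertex. There we gain a power of $\hi{k_*}$, either from a test function, or by taking a weighted geometric mean of (\ref{eff}) and (\ref{effUV}), or of the two bounds (\ref{ext}). After absorbing the logarithms, the integrand is bounded for every small $\gamma>0$ by
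\begin{equation}
C_\gamma\;\kappa^{-N\gamma}\,\hi{k_*}^{-\gamma}\,\prod_l\hi{k_l}^{-4}\,\prod_vW_v\,.
\label{major}
\end{equation}
Here $\kappa$ is minimized over the vertices, and $N$ depends only on the graph.

We use the standard decomposition into sectors~\cite{Rivasseau}, $2^{h_l}\le|k_l|<2^{h_l+1}$ with $h_l\in\mathbb Z$. In each sector we choose a spanning tree maximizing $\sum h_l$, and take the other lines as loop momenta.

For each integer $h<0$, call a line \emph{soft} if $h_l\le h$, and \emph{hard} otherwise. Let $I_h$ be the number of soft lines, and $\sigma_v$ the number of soft line ends at $v$. The hard lines divide the vertices into $N_h+1$ connected components, and the spanning tree contains exactly $N_h$ soft lines. The loop momenta therefore lie in a product of balls of volume at most
\[
C\prod_l\hi{k_l}^4\prod_{h<0}2^{-4(I_h-N_h)}\,.
\]
Likewise $W_v\le C\prod_{h<0}2^{d_v}$, where $d_v$ counts, with their powers, the momenta in the denominator of $W_v$ that are soft at level $h$. Level $h$ thus contributes a factor $2^{-\Omega_h}$, with
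\[
\Omega_h=\sum_v(2\sigma_v-d_v)-4N_h\,.
\]

Consider a component that does not contain $v_0$. It has at least two soft line ends, because the graph is connected and no momentum vanishes. Its vertices contribute at least $4$ to the sum:
\begin{itemize}
\item If a vertex has only soft lines, it is the whole component. Then $2\sigma_v-d_v$ equals $4$ for $n=2,3$, and $2n-4$ for $n\ge4$.
\item Otherwise $d_v\le2$ at each vertex, and $d_v=0$ if $\sigma_v\le1$. Each vertex with a soft line contributes at least $2$, so two such vertices suffice.
\item If there is only one such vertex, then either $\sigma_v\ge3$, or its two soft lines have opposite momenta. In the latter case $d_v=0$, by the definition of $K'$. In both cases $2\sigma_v-d_v\ge4$.
\end{itemize}
If $I_h>0$, the component of $v_0$ also has a soft line end. Since $d_{v_0}\le\sigma_{v_0}$, it contributes at least $1$. Hence $\Omega_h\ge1$ whenever some line is soft.

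Put $h_-=\min(0,\min h_l)$ and $h_+=\max(0,\max h_l)$. A partial sum that does not vanish identically is an integer combination of the loop momenta. The average of $\kappa^{-N\gamma}$ over the product of balls is therefore at most $C2^{N\gamma|h_-|}$. The integral of (\ref{major}) over the sector is bounded by
\[
C\;2^{-(1-N\gamma)|h_-|}\;2^{-\gamma h_+}\,.
\]
The number of sectors with given $h_\pm$ grows only polynomially, so the sum converges for $0<\gamma<1/N$. All bounds are uniform in $\Lambda$, and the limit $\Lambda\to\infty$ exists by dominated convergence. This proves the main result.

\section{The theories without higher derivatives}\label{twoder}

\paragraph{Invertible $\theta$.}
For $M=\infty$, the second term in the large bracket of (\ref{vertex}) is absent. The wheel with two legs becomes
\begin{equation}
\Pi^{ab}(p)=-16g^2\int\frac{d^4k}{(2\pi)^4}\,\sin^2\frac{k\times p}2\;\frac{k_{\bar a}(k+p)_{\bar b}}{k^2(k+p)^2}\,.
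\label{Pi}
\end{equation}
The Fourier transform of $k_{\bar a}k_{\bar b}/k^4$ is $-y^ay^b/(4\pi^2y^4)$, so the nonplanar part of (\ref{Pi}) contains exactly the pole (\ref{pole}). At large loop momentum, the matrix $\NN(X,\cdot)$ is triangular in the components parallel and orthogonal to $k$. It has one nonzero diagonal entry for $M=\infty$, and two equal ones for finite $M$. This gives the doubling of the pole announced above.

For $M=\infty$, we may cut off the $AA$-propagator by hand, keeping $G\eta$ in (\ref{eqs}) and dropping the last term there. This leaves the wheels and their poles untouched. Section~\ref{cancel} applies without change, and gives IR convergence to all orders.

Without any cutoff, the planar sector of this theory is renormalizable. Planar graphs depend on $\theta$ only through an overall phase~\cite{Filk}, and are otherwise U(2) covariant. The propagators are homogeneous, and smooth for $k\ne0$. Ordinary power counting~\cite{power} then requires only local counterterms of dimension at most four, with $\dim A=1$ and $\dim\bar\lambda=2$. The U(2) invariant ones are $\xi^2$, $\bar\lambda\omega$ and $\bar\lambda[A_z,A_w]$, and they are absorbed by rescaling $A$, $\bar\lambda$ and $g$.

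\paragraph{Rank two.}
In the Euclidean version of the model of~\cite{Slavnov,BGPS}, VSUSY eliminates the components $A_i$ in the noncommutative plane. It leaves the action $\int(\frac14F_{IJ}^2+\frac12(\pa_iA_J)^2)$, where $I,J$ label the commuting directions. Take a background $A_J=e_J\varphi(x^i)$, with $e$ a unit vector. Its one-loop action is
\[
\frac12\int\frac{d^2k}{(2\pi)^2}\,{\rm Tr}\log\big(1+{\cal P}_J\,U\,{\cal P}_J\big)\,,\qquad
{\cal P}_J=k_J-ge_J[\varphi,\,\cdot\,]\,,\quad U=(-\pa_i\pa_i)^{-1}\,.
\]
At second order the trace runs over momenta $q$ and $q'=q+p$ in the noncommutative plane. Its integrand is $4g^2\sin^2(q\times p/2)\,|\varphi(p)|^2$ times
\[
\frac{U'}{1+k^2U}-\frac{(e\cdot k)^2\,(U+U')^2}{2(1+k^2U)(1+k^2U')}\,,\qquad U=\frac1{q^2}\,,\quad U'=\frac1{q'^2}\,.
\]
For large $k$, the angular average of this expression is $(U-U')^2/(4k^2UU')$. With $|k|<\Lambda$ and $|q|<\Lambda'$, the divergent part of the self-energy as $\Lambda\to\infty$ is therefore
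\begin{equation}
\frac{g^2\log\Lambda}{2\pi}\int\frac{d^2q}{(2\pi)^2}\,\sin^2\frac{q\times p}2\;\frac{(q^2-q'^2)^2}{q^2q'^2}
=\frac{g^2\log\Lambda}{4\pi^2}\;p^2\Big(\log(\theta|p|\Lambda')+O(1)\Big)\,,
\end{equation}
for $\theta p^2\ll1\ll\theta|p|\Lambda'$. The second logarithm comes from $1/(\theta|p|)<|q|<\Lambda'$, where the fraction is $4(p\cdot q)^2/q^4$ to leading order.

The coefficient of $\log\Lambda$ is not polynomial in $p$, so no local counterterm makes this two-point function finite. Nonlocal UV divergences were already found in~\cite{BHS}, but in components that are annihilated by the covariant gauge propagator. The present one is in the propagating components, which VSUSY does not protect.

\section{Conclusions and outlook}

Vector supersymmetry is not restricted to a degenerate $\theta$ or to an axial gauge. For invertible $\theta$ it appears once a second Slavnov term is added, and it removes one multiplier and the ghosts from the graphs. The other constraint supplies the two powers of momentum in (\ref{tree2}), which compensate the poles. The result is a local, translation invariant, nontopological gauge theory without Poincar\'e supersymmetry, whose gauge field Green functions converge to all orders after one renormalization. Logarithmic singularities remain, and they are integrable.

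The result has three limitations. The theory is Euclidean, and since its propagator has double poles we make no claim of unitarity. Green functions of the multipliers, of the ghosts and of composite operators have not been treated. Finally, our bounds are not uniform in $M$. For $M=\infty$ we have obtained planar renormalizability, and IR convergence at fixed cutoff of the photon propagator. Removing that cutoff in the nonplanar multiloop graphs remains an open problem.

\end{document}
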